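# Nonlocal gravity across the throat: regular traversable wormholes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static and spherically symmetric vacuum wormholes in the revised Deser-Woodard model of nonlocal gravity. In the known solutions, the auxiliary scalar fields either diverge at the throat or fail to vanish in one of the two universes. We show that this is unavoidable for mirror-symmetric metrics and for linear distortion functions. We then prove that wormholes free of both defects exist. For every Ellis-Bronnikov geometry, we construct a smooth distortion function that admits a conformally related, geodesically complete wormhole, whose four auxiliary fields are smooth and vanish at both infinities. No other conformal class can occur. The distortion function can be chosen to leave the cosmological background and the screening of weak fields exactly unchanged. Alternatively, it can be chosen to be a polynomial. Finally, we determine the photon sphere and the masses of these solutions, and we show that they have a growing radial mode.

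## I. Introduction

General relativity (GR) accounts for the accelerated expansion of the Universe only through a cosmological constant or another dark component. Nonlocal terms in the gravitational action offer an alternative that needs no new mass scale. Deser and Woodard first proposed a function of $\Box^{-1}R$ [1]. After that model was found to lack screening in the solar system [2], they replaced its argument by a second nonlocal scalar, $Y$, which is positive in cosmology and negative in bound systems [3]. The expansion history fixes the distortion function $f(Y)$ for $Y>0$, while weak-field tests probe it only for small negative $Y$. Compact objects can explore the remaining range.

Traversable wormholes (WHs) are of particular interest here, because in GR they require exotic matter [4]. D'Agostino and De Falco [5] found the first vacuum WHs of the revised model. They prescribed the redshift function and reconstructed $f$, obtaining one exact, one perturbative, and one numerical solution. The method has also been applied to black holes and other spherical geometries [6, 7], and Neves [8] extended it to closed-form WH metrics with a general redshift function.

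These reconstructions are carried out on one side of the throat. In Ref. [5] the auxiliary fields vanish at infinity, but, as its authors note, $f$ and some of the fields are singular at the throat. In the WH example of Ref. [8] the fields are finite at the throat, but $Y>0$, which prevents a smooth continuation that vanishes at the second infinity. The boundary conditions matter, because they define $\Box^{-1}$. With free homogeneous data, the localized equations have non-Einstein solutions even for $f\equiv0$ [9]. To our knowledge, it has remained open whether the nonlocal model has any WH that is regular everywhere.

The aim of this paper is to prove that it does. The main difficulty is that $Y$ takes each of its values twice along a regular WH, so a single function $f$ must serve two parts of the spacetime. We show that these parts cannot be mirror images of each other. We then design $f$ so that it acts strongly on one part and weakly on the other.

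In Sec. II we recall the model. In Sec. III we reduce the field equations and derive two obstructions. Sec. IV contains the existence theorem, and Sec. V the properties of the solutions. We conclude in Sec. VI. Two appendices complete the proof. We use the signature $(-,+,+,+)$ and set the speed of light to one.

## II. The revised Deser-Woodard model

The action is [3]

$$
S=\frac{1}{16\pi G}\int d^4x\sqrt{-g}\,R\,[1+f(Y)]. \tag{1}
$$

We assume that $f(0)=0$ and that $f$ is smooth for $Y\le0$. The localized theory contains four scalars, which obey

$$
\Box X=R,\qquad \Box Y=(\nabla X)^2,\qquad \Box U=-2\nabla_\mu(V\nabla^\mu X),\qquad \Box V=Rf_Y, \tag{2}
$$

where $f_Y=df/dY$. Define

$$
W=1+U+f(Y),\qquad \mathcal K_{\mu\nu}=\partial_{(\mu}X\partial_{\nu)}U+\partial_{(\mu}Y\partial_{\nu)}V+V\partial_\mu X\partial_\nu X .
$$

The vacuum metric equations, in trace-reversed form, are

$$
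WR_{\mu\nu}=\nabla_\mu\nabla_\nu W+\tfrac12g_{\mu\nu}\Box W-\mathcal K_{\mu\nu}. \tag{3}
$$

Where $W>0$, Eq. (3) is equivalent to the following equation for the Ricci tensor of $\tilde g=Wg$:

$$
\tilde R_{\mu\nu}=\frac{3}{2W^2}\,\partial_\mu W\partial_\nu W-\frac{\mathcal K_{\mu\nu}}{W}. \tag{4}
$$

## III. Nonlocal gravity in a harmonic radial coordinate

Consider the metric

$$
g=-e^{2\Phi(l)}dt^2+dl^2+r(l)^2d\Omega^2,\qquad l\in\mathbb R. \tag{5}
$$

We call a solution of Eqs. (2) and (3) a *regular WH* if the following conditions hold:

1. $\Phi$ and $r>0$ are smooth. As $l\to\pm\infty$, $\Phi$ has finite limits and $r/|l|\to1$.
2. $X,Y,U,V$ are smooth functions of $l$.
3. $X,Y,U,V$ tend to zero as $l\to\pm\infty$.

The third condition is the boundary condition of Ref. [5], imposed at both ends. It leaves no homogeneous freedom in Eq. (2), so the metric and $f$ determine all four scalars.

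### A. Reduced equations

The reduction in this subsection is the standard one for scalar-tensor and sigma models without a potential [10, 11]. We derive it in the form that we need.

Let $ds=dl/(e^\Phi r^2)$, and let a prime denote $d/ds$. The coordinate $s$ has a finite range, and $\Box\psi=(\nabla s)^2\psi''$ for any $\psi(s)$. Hence $R=(\nabla s)^2X''$, and the remaining Eqs. (2) become

$$
Y''=X'^2,\qquad U'=c-2VX',\qquad V''=f_YX'', \tag{6}
$$

with a constant $c$. In particular, $Y$ is convex in $s$, so $Y\le0$. The trace of Eq. (3) gives

$$
WX''=3W''-K,\qquad K:=cX'+Y'V'-VX'^2, \tag{7}
$$

where $\mathcal K_{\mu\nu}=K\,\partial_\mu s\,\partial_\nu s$.

The $tt$ component of Eq. (3) reads $(2W\Phi'+W')'=0$. Therefore $We^{2\Phi}$ is monotonic. It is positive at both ends, so $W>0$ everywhere.

With $du=ds/W$, the metric $\tilde g$ takes the form $-e^{2\phi}dt^2+e^{2\phi}\tilde r^4du^2+\tilde r^2d\Omega^2$. The $tt$ and angular components of Eq. (4) are

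$$
\phi_{uu}=0,\qquad (\ln\tilde r)_{uu}=e^{2\phi}\tilde r^2 .
$$

Thus $H=e^{-\phi}/\tilde r$ obeys $H_u^2-HH_{uu}=1$, which implies that $H_{uu}/H$ is constant. Since $H$ is positive and vanishes at both ends of a finite interval, $H=\cos(au)/a$ after a shift of $u$. Constant rescalings of $s,u,t,a$ then give

$$
g=\frac{\tilde g}{W},\qquad 
\tilde g=-e^{2mu}dt^2+a^2e^{-2mu}\left(\frac{du^2}{\cos^4u}+\frac{d\Omega^2}{\cos^2u}\right),\qquad |u|<\frac\pi2 . \tag{8}
$$

Here $\tilde g$ is the Ellis-Bronnikov metric [12, 13], with size $a>0$ and mass parameter $m\in\mathbb R$. The WH metrics of Ref. [8] correspond to $m=0$.

The only nonzero Ricci component of $\tilde g$ is $\tilde R_{uu}=-2(1+m^2)$. The radial component of Eq. (4), together with the range of $u$, therefore requires

$$
WK-\tfrac32W'^2=k=\text{const}>0, \tag{9}
$$

$$
T:=\sqrt k\int\frac{ds}{W}=\pi\sqrt{2(1+m^2)}. \tag{10}
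$$

These two conditions do not depend on the normalization of $s$.

Conversely, take a smooth solution of Eqs. (6), (7), (9), and (10) on a closed interval, with $W>0$. Rescale $s$ so that $k=2(1+m^2)$, and regard the fields as functions of $u=\int ds/W\in[-\pi/2,\pi/2]$. Let $(\tilde g,u)$ be any solution of

$$
\tilde R_{\mu\nu}=-2(1+m^2)\,\partial_\mu u\,\partial_\nu u,\qquad \tilde\Box u=0, \tag{11}
$$

with $u$ in this range, and set $g=\tilde g/W(u)$. Then $\Box s=0$, and Eq. (9) gives Eq. (4), hence Eq. (3). Comparing the trace of Eq. (3) with Eq. (7) yields $\Box X=R$, and Eq. (6) yields the rest of Eq. (2). This is an instance of the lifting of single-scalar solutions to sigma models [14].

The metric $\tilde g$ of Eq. (8) solves Eq. (11). It therefore gives a regular WH whenever $X,Y,U,V$ vanish at both endpoints.

### B. Two obstructions

By Eq. (9), a regular WH has $K>0$ everywhere. This has two consequences.

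*No regular WH is mirror symmetric, whatever the distortion function.* For a mirror-symmetric metric, $X''=R/(\nabla s)^2$ is even about the midpoint of the $s$ interval. The boundary conditions make $X$ even, and then $Y$ even. At the midpoint $X'=Y'=0$, so $K=0$, a contradiction. The same argument shows that $g$ cannot itself be an Ellis-Bronnikov metric, since $X''$ would be constant. The singularities of the symmetric WHs of Ref. [5] therefore cannot be removed by another choice of $f$.

*No regular WH exists if $f=\alpha Y$ for $Y\le0$, including $\alpha=0$.* In this case $V=\alpha X$, so $K=X'(c+\alpha Y'-\alpha XX')$. This vanishes at a critical point of $X$, which exists by Rolle's theorem.

## IV. Regular wormhole solutions

We now show that every conformal class allowed by Eq. (8) occurs.

**Theorem.** *Let $m\in\mathbb R$ and $Y_*>0$. There is a smooth distortion function $f$, with compact support in $(-\infty,-Y_*)$, for which the theory has a regular WH of the form (8), with mass parameter $m$ and any size $a>0$. This solution satisfies $W+6V>0$ everywhere. The same conclusions hold with a polynomial $f$ in place of a compactly supported one.*

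The inequality $W+6V>0$ means that Eqs. (6) and (7) can be solved for their highest derivatives along the entire WH.

The proof introduces a small parameter $\varepsilon$. We solve a limit problem exactly, build a smooth $f$ that realizes it as $\varepsilon\to0$, and then satisfy the boundary conditions exactly at small $\varepsilon>0$.

### A. The two branches

We temporarily drop the normalization of the fields at the ends, and set

$$
X=\frac x\varepsilon,\qquad Y=\frac y{\varepsilon^2},\qquad V=\varepsilon v,\qquad W=U+h(y),\qquad k=\ell^2\varepsilon^3 . \tag{12}
$$

The function $h$ plays the role of $1+f$, and $\ell>0$. Write $p=x'$, $z=y'$, and $\kappa=\varepsilon K$, and let a dot denote $d/dy$. Equations (6), (7), and (9) become

$$
\begin{gathered}
z'=p^2,\qquad U'=c-2vp,\qquad v''=\dot h\,p',\qquad Wp'=3\varepsilon W''-\kappa,\\
\kappa=cp+zv'-vp^2=\frac{\ell^2\varepsilon^4+\frac32\varepsilon W'^2}{W}.
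\end{gathered} \tag{13}
$$

We take $c=1$ and place the minimum $y=0$ at $s=0$. The two sides of the minimum are the branches $+$ and $-$. On the $-$ branch we reverse $s$, which changes the signs of $p$, $z$, and $c$. Both branches then obey Eq. (13) with $z>0$ and $c_\pm=\pm1$, and we can use $y$ as the independent variable:

$$
\begin{gathered}
\dot x=\frac pz,\qquad \dot z=\frac{p^2}z,\qquad \dot U=\frac{c-2vp}z,\qquad
\dot v=\frac{vp^2-cp}{z^2}+\frac{3\varepsilon\dot W^2}{2W}+\frac{\ell^2\varepsilon^4}{z^2W},\\
\dot q=\frac{3\varepsilon z\dot W^2}{2W^2}-\frac{\ell^2\varepsilon^4}{zW^2},\qquad q:=p-\frac{3\varepsilon z\dot W}{W}.
\end{gathered} \tag{14}
$$

For $z>0$ and $W>0$, Eq. (14) also implies Eq. (13). To see this, define $\kappa$ by the last expression in Eq. (13). The equation for $v$ gives the other expression for $\kappa$, and the equation for $q$ gives $Wp'=3\varepsilon W''-\kappa$. Differentiating the two expressions yields $\kappa'=W'p'$ and $\kappa'=U'p'+zv''$. Since $W'-U'=z\dot h$, we recover $v''=\dot hp'$.

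It is enough to find a solution with $W>0$ and a level $y_e$ at which

$$
\Psi:=\Big(x_+-x_-,\ \ v_+,\ \ v_-,\ \ U_+-U_-,\ \ T-\pi\sqrt{2(1+m^2)}\Big)=0, \tag{15}
$$

where $T$ is computed over the region $y\le y_e$. Indeed, let $x_e,U_e,W_e$ be the common end values. We redefine the four fields as

$$
\frac{x-x_e}{\varepsilon},\qquad \frac{y-y_e}{\varepsilon^2},\qquad \frac{U-U_e}{W_e},\qquad \frac{\varepsilon v}{W_e},
$$

and take

$$
f(Y)=\frac{h(y_e+\varepsilon^2Y)-h(y_e)}{W_e}. \tag{16}
$$

This divides $W$, $c$, $K$, and $\sqrt k$ by $W_e$. It preserves Eqs. (6), (7), (9), and (10), and all four fields now vanish at both ends.

### B. An exactly solvable limit problem

Put $\tau=\sqrt{2y}$. The limit problem consists of the first three Eqs. (14) and

$$
\dot v=\frac{vp^2-cp}{z^2}+6\dot\omega^2,\qquad 
p_-=1,\qquad 
p_+=\begin{cases}-1,&\tau<1,\\ \ \ \,1,&1<\tau<4,\\ \ \ \,4,&\tau>4.\end{cases} \tag{17}
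$$

The functions $x,z,U,v$ are continuous. Near $\tau=0$ they are

$$
x_\pm=\mp\tau,\qquad z_\pm=\tau,\qquad v_\pm=-1\pm\beta\tau,\qquad U_\pm=\mp\tau+\beta\tau^2, \tag{18}
$$

with a free parameter $\beta$.

The source in Eq. (17) is $\omega(y)=\sqrt{\nu_1}\,\omega_1+\sqrt{\nu_2}\,\omega_2$, with $\nu_1,\nu_2>0$. Here $\omega_1$ and $\omega_2$ are fixed smooth bump functions. Their supports are closed intervals inside $(\frac18,\frac14)$ and $(\frac14,\frac38)$, respectively, and each is positive in the interior of its support. Define

$$
\mu_1=\int\frac{6\dot\omega^2}{\tau}\,dy,\qquad \mu_2=\int6\tau\dot\omega^2\,dy .
$$

The ratio $\mu_2/\mu_1$ is below $1/2$ for $\omega_1$ alone and above $1/2$ for $\omega_2$ alone. Hence the linear map $(\nu_1,\nu_2)\mapsto(\mu_1,\mu_2)$ is invertible, and any positive pair with $\mu_2/\mu_1=1/2$ comes from positive $\nu_1,\nu_2$.

Wherever $p$ is constant, the limit equations give

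$$
\frac{d}{dy}\,\frac{v-c/p}{z}=\frac{6\dot\omega^2}{z},\qquad 
\dot I=\frac{6z\dot\omega^2}{p},\qquad I:=U+\frac{zv}{p}. \tag{19}
$$

Just beyond the support of $\omega$, we thus have $v_\pm=-1+(\mu_1\pm\beta)\tau$ and $I_\pm=\mp\mu_2$. At a jump of $p$, the quantity $I$ changes by $zv\,\Delta(1/p)$. We choose

$$
y_e=32,\qquad \beta=\frac{47}{56},\qquad \mu_1=\frac{27}{28},\qquad \mu_2=\frac{27}{56}. \tag{20}
$$

The resulting *reference solution* is given in Table I.

| Branch | $p$ | $z$ | $x$ | $v$ | $I$ |
|---|---|---|---|---|---|
| $-$ | $1$ | $\tau$ | $\tau$ | $-1+\tau/8$ | $27/56$ |
| $+$, $\tau<1$ | $-1$ | $\tau$ | $-\tau$ | $-1+101\tau/56$ | $-27/56$ |
| $+$, $1<\tau<4$ | $1$ | $\tau$ | $\tau-2$ | $1-11\tau/56$ | $63/56$ |
| $+$, $\tau>4$ | $4$ | $4\sqrt{\tau^2-15}$ | $1+z/4$ | $(28-z)/112$ | $27/56$ |

*Table I. The reference solution beyond the support of $\omega$. At the two jumps, $v_+=45/56$ and $v_+=3/14$.*

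At $y_e$ we have $\tau=8$ and $z_+=28$. Therefore $x_\pm=8$, $v_\pm=0$, and $U_\pm=27/56$, so the first four conditions (15) hold. Between the jumps we also have

$$
U_--U_+=-\frac9{14}+2\tau-\frac9{28}\tau^2\ge\frac{29}{28},\qquad v_+\ge\frac3{14},\qquad 1\le\tau\le4 . \tag{21}
$$

Since $W_--W_+=U_--U_+$, this gap lets us push $W_+$ almost to zero while $W_-$ stays away from zero. We use this to produce the jumps of $p$ on one branch only.

### C. The distortion function

By Eq. (21), we can fix $0<\eta<1/16$ such that the reference solution has $U_--U_+>1$ and $v_+>0$ on $J=[\frac12-2\eta,\,8+2\eta]$. Let $J_0=[\frac12-\eta,\,8+\eta]$. Let $\Lambda=4(1+\max|U_\pm|)$, where the maximum is taken over the reference solution on $0\le y\le33$.

Choose a smooth cutoff $0\le\chi\le1$, supported in $J$ and equal to one on $J_0$. Choose also a smooth function $\Gamma\ge0$ that equals $\Lambda$ outside $J_0$ and vanishes only at $y=\frac12,\,2,\,8$. Near these three points we require, respectively,

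$$
\Gamma=\Big(\frac2{3\pi}\Big)^2\Big(y-\frac12\Big)^2,\qquad 
\Gamma=(y-2)^4,\qquad 
\Gamma=\Big(\frac1{4\pi}\Big)^2(y-8)^2 . \tag{22}
$$

We define

$$
h=F-\chi\,U_+,\qquad F:=\frac{\omega^2}{\varepsilon}+\Gamma+\varepsilon^2, \tag{23}
$$

where $U_+(y)$ is the unknown of the exact system (14). Equivalently, we solve Eq. (14) on both branches together, with

$$
W_+=F+(1-\chi)U_+,\qquad W_-=F+U_--\chi U_+, \tag{24}
$$

and then read off $h$. *The same function $h$ serves both branches by construction.* The term $\omega^2/\varepsilon$ will generate the source in Eq. (17). The two double zeros of $\Gamma$ will generate the jumps of $p_+$, and its quartic zero will control $T$.

It remains to join the branches. For $y\le1/8$, and slightly beyond, $h=\Lambda+\varepsilon^2$ is constant. There Eq. (13) gives

$$
v''=0,\qquad (W+6\varepsilon v)p'=-6\varepsilon v'p-(p+zv'-vp^2).
$$

This system is regular at $z=0$ and at $\varepsilon=0$. At $s=0$ we impose $x=y=z=U=0$, $p=-1$, $v'=\beta$, and $v=v_0$. The last equality in Eq. (13) is a first integral, and it holds provided that

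$$
-(\Lambda+\varepsilon^2)(1+v_0)=\ell^2\varepsilon^4+\tfrac32\varepsilon(1+2v_0)^2 . \tag{25}
$$

The implicit function theorem gives a root $v_0=-1+O(\varepsilon)$. As $\varepsilon\to0$, this central solution converges smoothly to Eq. (18). It supplies the initial data for Eq. (14) at $y=1/8$, and the pieces join smoothly by uniqueness.

### D. Boundary conditions

There are five free parameters, $\lambda=(y_e,\beta,\nu_1,\nu_2,\ell)$. Let $\lambda_0$ be the point given by Eq. (20) and $\ell=4\sqrt{1+m^2}$. Let $\mathcal B$ be a small closed ball around $\lambda_0$, on which $31<y_e<33$ and $\nu_1,\nu_2,\ell>0$.

In Appendix A we prove the following. For small $\varepsilon$ and all $\lambda\in\mathcal B$, both branches exist up to $y=33$, with $W>0$ and $W+6\varepsilon v>0$. As $\varepsilon\to0$, the functions $(x,z,U,v)_\pm$ converge to the solution of the limit problem, and

$$
T\to\frac{\pi\ell}{2\sqrt2}. \tag{26}
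$$

The convergence is uniform in $y$ and $\lambda$.

The continuous maps $\Psi_\varepsilon:\mathcal B\to\mathbb R^5$ defined by Eq. (15) therefore converge uniformly to a smooth map $\Psi_0$, with $\Psi_0(\lambda_0)=0$. In the variables $(y_e,\ \mu_1+\beta,\ \mu_1-\beta,\ \mu_2,\ \ell)$, the Jacobian of $\Psi_0$ is lower triangular. By Eqs. (19) and (26) and Table I, its diagonal entries at $\lambda_0$ are

$$
\frac4{28}-\frac18=\frac1{56},\qquad 28,\qquad 8,\qquad -2,\qquad \frac{\pi}{2\sqrt2}.
$$

None of them vanishes. After shrinking $\mathcal B$, the map $\Psi_0$ has no zero on $\partial\mathcal B$ and has Brouwer degree $\pm1$. The same is true of $\Psi_\varepsilon$ for small $\varepsilon$, so $\Psi_\varepsilon$ has a zero. This zero is a regular WH with mass parameter $m$.

The function $h$ is smooth and equals $\Lambda+\varepsilon^2$ outside $[\frac18,9]$. Hence the distortion function (16) is smooth, has compact support, and vanishes for $Y\ge-22/\varepsilon^2$. Taking $22/\varepsilon^2>Y_*$ proves the theorem for compactly supported $f$. The polynomial case is treated in Appendix B.

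## V. Wormhole properties

**Traversability.** The lapse is bounded above and away from zero, and the spatial slices are complete. Energy conservation then bounds $dt$ and $dl$ per unit affine parameter along every geodesic, so the spacetime is geodesically complete. The areal radius $r=ae^{-mu}/(\sqrt W\cos u)$ has a positive minimum, which is the throat. Radial light rays defocus as they cross the WH, so the effective stress-energy tensor violates the null energy condition, although no matter is present.

**Photon sphere.** Circular null orbits are the critical points of $re^{-\Phi}=ae^{-2mu}/\cos u$, which does not involve $W$. Every regular WH therefore has exactly one photon sphere, at $\tan u=2m$. The critical impact parameters seen from the two ends are

$$
b_c^\pm=a\sqrt{1+4m^2}\,\exp\Big(-2m\arctan2m\pm\frac{m\pi}2\Big). \tag{27}
$$

**Masses.** In our solutions, $W$ is smooth up to $u=\pm\pi/2$. Writing $\Phi=\text{const}-M_\pm/r+\dots$ at each end, we find the Keplerian masses

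$$
M_\pm=\pm\,a\,e^{\mp m\pi/2}\Big(m-\tfrac12W_u\Big)\Big|_{u=\pm\pi/2}. \tag{28}
$$

If $f_Y(0)=0$, as in the compactly supported case, Eq. (6) gives the same value of $W_u$ at both ends. Then $M_-=-e^{m\pi}M_+$, so if one mouth attracts, the other repels.

**Radial instability.** González, Guzmán, and Sarbach [15, Sec. III D] proved that every Ellis-Bronnikov solution of Eq. (11) has a spherically symmetric linear perturbation $\delta\tilde g$ that grows exponentially in time. In the gauge $\delta u=0$, it is regular everywhere and decays exponentially at both ends. The lifting of Sec. III A does not assume staticity, and it applies equally to the linearized equations. It turns this mode into

$$
\delta g=\frac{\delta\tilde g}{W},\qquad \delta X=\delta Y=\delta U=\delta V=0 .
$$

This perturbation respects the boundary conditions and vanishes as $t\to-\infty$. Thus *every regular WH has an exponentially growing radial mode*. A similar reduction was used for several free scalar fields in Ref. [16].

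## VI. Discussion and conclusions

We have proved that the revised Deser-Woodard model admits traversable vacuum WHs with a smooth distortion function and with smooth auxiliary fields that vanish in both universes. This removes the throat singularity of Ref. [5] and the homogeneous auxiliary data needed in Ref. [8]. The result is optimal at the level of conformal geometry: all Ellis-Bronnikov classes occur, and no others do. Both the asymmetry of the WH and the nonlinearity of $f$ are necessary.

Since $Y\le0$ on these solutions, $f$ can be chosen freely for $Y>0$. In particular, it can coincide with the screened function of Ref. [3] on the whole half-line $Y\ge-Y_*$, for any $Y_*$. The cosmological background, and every bound system with $Y\ge-Y_*$, are then exactly as in that model. Observations confined to this range of $Y$ cannot exclude the existence of regular WH solutions.

Our result has three limitations. The function $f$ depends on $m$ and is obtained from an existence proof, so it is not given in closed form. We have not characterized all the distortion functions that admit regular WHs. Finally, our boundary conditions are the static ones, and we make no claim that these unstable objects form from retarded initial data. Whether rotation can remove the growing mode is a natural question for future work.

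## Appendix A: Convergence to the limit problem

For $\frac18\le y\le33$, let $\mathcal R$ be the region in which $|q_\pm|\le5$ and each of $(x,z,U,v)_\pm$ lies within $\rho$ of the reference solution. Fix $\rho<1/4$ so small that $v_+>0$ on $J$ throughout $\mathcal R$. In this region, $z_\pm\ge1/4$ and $|U_\pm|\le\Lambda/4$, and $U_--U_+\ge1/2$ on $J$. Choose $\mathcal B$ so small that all the corresponding limit solutions lie within $\rho/2$ of the reference solution.

By Eq. (24), in $\mathcal R$ we have

$$
W_+=F\ \text{ on }J_0,\qquad W_\pm\ge\tfrac14(F+1)\ \text{ in all other cases}. \tag{A1}
$$

It follows that $W>0$ and $W+6\varepsilon v>0$ in $\mathcal R$ for small $\varepsilon$. In the first case of Eq. (A1), this uses $v_+>0$.

We call a term *negligible* if it is bounded uniformly on $\mathcal R\times\mathcal B$ as $\varepsilon\to0$, and if, for all but finitely many $y$, it tends to zero uniformly in the remaining variables. Integrals of negligible terms tend to zero by dominated convergence. Below, $C$ denotes constants independent of $\varepsilon$.

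**1. Bounds on $F$.** Both $\varepsilon\dot F/F$ and $\varepsilon\dot F^2/(F+1)^2$ are negligible. On the support of $\omega$, where $\Gamma=\Lambda$, this follows from

$$
\frac{\varepsilon\dot F^2}{F^2}\le\frac{4\varepsilon\omega^2\dot\omega^2}{(\omega^2+\varepsilon\Lambda)^2}\le\frac{\dot\omega^2}{\Lambda},
$$

since the middle expression tends to zero pointwise. Elsewhere, $F=\Gamma+\varepsilon^2$ and $\dot\Gamma^2\le C\Gamma$. Hence

$$
\frac{\varepsilon|\dot F|}{F}\le\frac{C\varepsilon\sqrt\Gamma}{\Gamma+\varepsilon^2},\qquad \frac{\varepsilon\dot F^2}{F}\le C\varepsilon . \tag{A2}
$$

**2. Solving for $p$.** The definition of $q$ gives

$$
\Big[1+\frac{6\varepsilon(1-\chi)v_+}{W_+}\Big]p_+=q_++\frac{3\varepsilon}{W_+}\Big[z_+(\dot F-\dot\chi U_+)+1-\chi\Big],
$$

$$
\Big[1+\frac{6\varepsilon v_-}{W_-}\Big]p_-=q_-+\frac{3\varepsilon}{W_-}\Big[z_-(\dot F-\dot\chi U_+-\chi\dot U_+)-1\Big].
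$$

By Eq. (A1), and because $\chi=1$ on $J_0$, both brackets on the left are $1+O(\varepsilon)$. Solving first for $p_+$ and then for $p_-$ makes Eq. (14) a smooth explicit system in $\mathcal R$. By step 1, the differences $p_\pm-q_\pm$ are negligible. In particular, $\dot U_\pm$ are bounded and $\dot W_\pm=\dot F+O(1)$. On $J_0$ we have $\dot W_+=\dot F$ exactly.

**3. The equations for $v$ and $q$.** The terms containing $\ell^2\varepsilon^4$ are negligible, because $W_\pm\ge(\Gamma+\varepsilon^2)/4$. On the support of $\omega$,

$$
\frac{3\varepsilon\dot W^2}{2W}=\frac32\,\frac{[2\omega\dot\omega+O(\varepsilon)]^2}{\omega^2+\varepsilon(\Lambda+\varepsilon^2+U)} .
$$

This is bounded and tends to $6\dot\omega^2$ wherever $\omega\ne0$. Off the support of $\omega$, the same term is $O(\varepsilon)$ by Eqs. (A1) and (A2).

Thus, up to negligible terms, $(x,z,U,v)_\pm$ obey the differential equations of the limit problem with $p$ replaced by $q$. By Eq. (A1) and step 1, we also have, up to negligible terms,

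$$
\dot q_-=0,\qquad \dot q_+=z_+A_\varepsilon,\qquad A_\varepsilon:=\frac{3\varepsilon\dot\Gamma^2}{2(\Gamma+\varepsilon^2)^2}\ge0 . \tag{A3}
$$

Away from the zeros of $\Gamma$, $A_\varepsilon=O(\varepsilon)$. Near a zero where $\Gamma=\gamma^2\xi^2$, with $\xi$ the displacement in $y$, the substitution $\gamma\xi=\varepsilon w$ gives

$$
\int A_\varepsilon\,d\xi\to6\gamma\int_{-\infty}^{\infty}\frac{w^2\,dw}{(1+w^2)^2}=3\pi\gamma .
$$

Near the quartic zero, the substitution $\xi=\sqrt\varepsilon\,w$ shows that the integral is $O(\sqrt\varepsilon)$. By Eq. (22), we obtain the weak convergence of positive measures

$$
A_\varepsilon\to2\,\delta\big(y-\tfrac12\big)+\tfrac34\,\delta(y-8). \tag{A4}
$$

**4. Passage to the limit.** Take any sequences $\varepsilon_n\to0$ and $\lambda_n\to\lambda$ in $\mathcal B$. Follow each solution up to its first exit $y_n$ from $\mathcal R$, and set $y_n=33$ if there is no exit. By steps 2 and 3, the functions $(x,z,U,v)_\pm$ are uniformly Lipschitz. Extend them as constants beyond $y_n$. Along a subsequence, they converge uniformly and $y_n\to y_\infty$.

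By Eqs. (A3) and (A4), $q_-\to1$. Likewise, $q_+$ converges on $y<y_\infty$, except at $y=\frac12$ and $y=8$, to a step function. This function starts at $-1$ and has jumps $2z_+(\frac12)$ and $\frac34z_+(8)$. Dominated convergence shows that the limits of $(x,z,U,v)_\pm$ solve the limit equations with $p=q$.

We can now integrate these equations in order. We find $z_+(\frac12)=1$, so $q_+$ jumps to $1$. We then find $z_+(8)=4$, so $q_+$ jumps to $4$. Up to $y_\infty$, the limit is therefore the unique solution of Eqs. (17) and (18).

This solution lies within $\rho/2$ of the reference one. Moreover, since $A_\varepsilon\ge0$, we have $-1-o(1)\le q_+\le4+o(1)$ up to $y_n$. For large $n$, no exit can occur. The sequences were arbitrary, so existence up to $y=33$ and convergence hold uniformly on $\mathcal B$.

**5. The integral $T$.** We have $T=\ell\varepsilon^{3/2}\int ds/W$, with $ds=dy/z$ on each branch. By Eq. (A1), everything outside the neighborhoods of the zeros of $\Gamma$ on the $+$ branch contributes $O(\varepsilon^{3/2})$. Each double zero contributes $O(\varepsilon^{1/2})$. At the quartic zero $z_+\to2$, and therefore

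$$
T\to\frac\ell2\int_{-\infty}^{\infty}\frac{dw}{1+w^4}=\frac{\pi\ell}{2\sqrt2},
$$

which is Eq. (26).

## Appendix B: Polynomial distortion functions

Fix $\varepsilon$ such that $\Psi_\varepsilon$ has nonzero degree on $\mathcal B$. The functions $h_\lambda$ of Eq. (23) depend continuously on $\lambda$ in $C^2[0,33]$. Their Bernstein polynomials $h_{\lambda,n}$ are continuous in $\lambda$ and converge to $h_\lambda$ in $C^2$, uniformly on $\mathcal B$.

These polynomials satisfy $h_{\lambda,n}(0)=h_\lambda(0)$. Since $z=0$ at $s=0$, the initial data of Sec. IV C still satisfy the constraint in Eq. (13), with the same $\ell$. The evolution equations can be written as

$$
(W+6\varepsilon v)\,p'=3\varepsilon\big(\ddot hz^2+\dot hp^2-2v'p\big)-\kappa,\qquad v''=\dot h\,p',
$$

together with the equations for $x,y,z,U$ and the expression $\kappa=cp+zv'-vp^2$.

On the compact family of solutions already constructed, $W$ and $W+6\varepsilon v$ have positive lower bounds, and both branches cross $y=y_e$ transversally. By continuous dependence, the maps (15) for $h_{\lambda,n}$ converge to $\Psi_\varepsilon$ uniformly on $\mathcal B$. For large $n$ they have the same nonzero degree, and hence a zero. Equation (16) then gives a polynomial $f$ that admits a regular WH with $W+6V>0$. This completes the proof of the theorem.

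## References

[1] S. Deser and R. P. Woodard, Phys. Rev. Lett. **99**, 111301 (2007), arXiv:0706.2151.

[2] E. Belgacem, A. Finke, A. Frassino, and M. Maggiore, JCAP **02**, 035 (2019), arXiv:1812.11181.

[3] S. Deser and R. P. Woodard, JCAP **06**, 034 (2019), arXiv:1902.08075.

[4] M. S. Morris and K. S. Thorne, Am. J. Phys. **56**, 395 (1988).

[5] R. D'Agostino and V. De Falco, *Nonlocal gravity in a proper tetrad frame: traversable wormholes*, arXiv:2501.18007.

[6] R. D'Agostino and V. De Falco, JCAP **07**, 046 (2025), arXiv:2502.15460.

[7] H. Li and X. Zhang, *Extended spherically symmetric solutions in revised Deser-Woodard nonlocal gravity*, arXiv:2606.22086.

[8] J. C. S. Neves, *Black holes and wormholes in Deser-Woodard gravity*, arXiv:2507.00936.

[9] J. T. S. S. Junior, F. S. N. Lobo, M. E. Rodrigues, and M. V. de S. Silva, *Nonvacuum Schwarzschild solutions in localized Deser-Woodard gravity*, arXiv:2612.44954.

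[10] K. A. Bronnikov and E. Elizalde, *Spherical systems in models of nonlocally corrected gravity*, arXiv:0910.3929.

[11] K. A. Bronnikov, S. V. Chervon, and S. V. Sushkov, *Wormholes supported by chiral fields*, arXiv:0905.3804.

[12] H. G. Ellis, J. Math. Phys. **14**, 104 (1973).

[13] K. A. Bronnikov, Acta Phys. Polon. B **4**, 251 (1973).

[14] P. Brax, C. P. Burgess, and F. Quevedo, *Lifting Klein-Gordon/Einstein solutions to general nonlinear sigma-models: the wormhole example*, arXiv:2308.12004.

[15] J. A. González, F. S. Guzmán, and O. Sarbach, *Instability of wormholes supported by a ghost scalar field. I. Linear stability analysis*, arXiv:0806.0608.

[16] O. Sarbach and T. Zannias, *The propagation of particles and fields in wormhole geometries*, arXiv:1204.3977.
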